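\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\Om}{\Omega}
\newcommand{\LH}{\mathcal{L}_H}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\divv}{\operatorname{div}}

\begin{document}

\title[A short construction of helical Kelvin waves]{A short construction of helical Kelvin waves for the 3D Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
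Cao, Fan, Li and Qin proved the existence of simply and doubly connected $m$-fold symmetric helical vortex patches for the 3D Euler equations, under restrictions on $m$ or on the pitch. We give a short proof of both of their theorems. We solve the undifferentiated contour equation among merely continuous curves, so that the standard interior $L^p$ estimate replaces the analysis of the Green function. The monotonicity of the dispersion relation follows from one integration by parts. The simply connected waves are obtained for every $m$ and every pitch, and the doubly connected waves under an explicit condition on $m$.
\end{abstract}

\maketitle

\section{Introduction}

Helical vortices model the wakes of propellers and turbines. The simplest of them is a straight circular column. The linear analysis of Lucas and Dritschel \cite{LD} and of Chu and Llewellyn Smith \cite{CL} suggests that such a column can be deformed into uniformly rotating vortices with $m$-fold symmetric cross-section. Cao, Fan, Li and Qin \cite{CFLQ} constructed these \emph{helical Kelvin waves} by bifurcation theory. The purpose of this paper is to give a much shorter proof of their results. We first recall the equations and the planar theory.

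\subsection{The 3D Euler equations under helical symmetry}
Consider a solution of
\[
\partial_t\mathbf v+(\mathbf v\cdot\nabla)\mathbf v=-\nabla \mathrm p,\qquad \nabla\cdot\mathbf v=0\qquad\text{in }\R^3
\]
that is invariant under the screw motions generated by $\zeta=(x_2,-x_1,h)$, where $h>0$ is the pitch. If $\mathbf v\cdot\zeta=0$, the vorticity is parallel to $\zeta$, and its third component $\omega$ on the plane $x_3=0$ satisfies
\begin{equation}\label{euler}
\partial_t\omega+\nabla^\perp\varphi\cdot\nabla\omega=0,\qquad \LH\varphi=\omega\qquad\text{in }\R^2 .
\end{equation}
Here $\nabla^\perp=(\partial_2,-\partial_1)$ and
\[
\LH=-\divv(K_H\nabla\,\cdot\,),\qquad K_H(x)=\mathrm{Id}-\frac{x\otimes x}{h^2+|x|^2}.
\]
Conversely, solutions of \eqref{euler} give helical Euler flows; see \cite{ET,DDMW}. In polar coordinates $x=\rho e^{i\theta}$,
\begin{equation}\label{polar}
\LH=-\frac1\rho\,\partial_\rho\big(P(\rho)\,\partial_\rho\big)-\frac1{\rho^2}\,\partial_\theta^2,\qquad P(\rho)=\frac{h^2\rho}{h^2+\rho^2}.
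\end{equation}
Helical flows with swirl, that is, with $\mathbf v\cdot\zeta\ne0$, are not considered here. For a recent construction in that class see \cite{PW}.

\subsection{Kelvin waves for the 2D Euler equations}
As $h\to\infty$, \eqref{euler} formally becomes the planar Euler equation. In that setting, $m$-fold symmetric rotating patches bifurcate from the disc at the angular velocity $\frac{m-1}{2m}$, by work of Burbea \cite{B} and of Hmidi, Mateu and Verdera \cite{HMV}. Doubly connected patches were found in \cite{HHMV}, and global branches in \cite{HMW}. Recent accounts are \cite{G,H}.

For an elliptic operator with variable coefficients, two steps of the usual argument become harder: the regularity of the contour functional, and the separation of the eigenvalues of its linearization. For the lake equation \cite{HHRZ}, and for \eqref{euler} in \cite{CFLQ}, the first step rests on an expansion of the stream function or Green function and on H\"older estimates for singular integrals. The second rests on asymptotic expansions or on inequalities for Bessel functions, and this is where the restrictions on the parameters arise.

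\subsection{Main results and ideas of proofs}

\begin{definition}
A \emph{helical $m$-wave of Kelvin} is a distributional solution of \eqref{euler} of the form $\omega(x,t)=1_D(e^{-i\Om t}x)$, where $\Om\in\R$ and $D$ is a bounded domain invariant under rotation by $2\pi/m$.
\end{definition}

The sense of rotation is the one used to derive the contour equation in \cite[Proposition 3.1]{CFLQ}, and the stream function is the same as in that paper (Remark \ref{same}). With $I_n$ and $K_n$ the modified Bessel functions, put
\begin{equation}\label{Gamma}
\Gamma_n(b,c)=\Gamma_n(c,b)=-\frac{bc}{h^2}\,I_n'\Big(\frac{nc}h\Big)K_n'\Big(\frac{nb}h\Big),\qquad b\ge c>0,\quad n\ge1 .
\end{equation}

\begin{theorem}\label{simply}
Let $a>0$, $h>0$, and let $m\ge1$ be an integer. A curve of simply connected helical $m$-waves of Kelvin bifurcates from $1_{B_a}$ at the angular velocity
\[
\Om_m=\frac{h^2+a^2}{2h^2}+\frac{a^2}{h^2}\,I_m'\Big(\frac{ma}h\Big)K_m'\Big(\frac{ma}h\Big).
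\]
More precisely, there is $s_0>0$ such that for $|s|<s_0$ there is a wave with angular velocity $\Om(s)=\Om_m+o(1)$ and domain
\[
D^s=\{\rho e^{i\theta}:\rho<R^s(\theta)\},\qquad R^s(\theta)=a+s\cos m\theta+o(s).
\]
For every $\alpha\in(0,1)$, the map $s\mapsto(\Om(s),R^s)$ is continuous into $\R\times C^{1,\alpha}(\T)$, and the expansion of $R^s$ holds in $C^{1,\alpha}(\T)$.
\end{theorem}

\begin{remark}
In \cite[Theorem 1.3]{CFLQ} this is proved, with $\alpha=\frac12$, when $m\geq2$ and either $m$ is large or $h$ is sufficiently small or sufficiently large. Numerical evidence that the last restriction is unnecessary is reported in \cite[Remark 3.6]{CFLQ}. We know of no earlier proof of this.
\end{remark}

As in \cite{CFLQ}, we write the boundary as $\rho^2=a^2+2r(\theta)$ and apply the Crandall--Rabinowitz theorem. Two observations shorten the verification of its hypotheses.

First, the condition to be solved is that $\varphi+\frac\Om2|x|^2$ be constant on the boundary. If it is not differentiated in $\theta$, this condition makes sense for continuous $r$. The characteristic function of the patch is a $C^1$ function of $r\in C(\T)$ with values in $W^{-1,p}$, by H\"older's inequality. Elliptic regularity then shows that the functional is $C^1$, and that its linearization is a multiple of the identity plus a compact operator. The boundary is differentiable a posteriori, because it is a regular level curve.

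Second, $\Gamma_n$ is the Green function of a Sturm--Liouville operator whose potential $n^2/\rho$ increases with $n$. Hence $\Gamma_n$ decreases with $n$. This replaces all inequalities for Bessel functions.

Both observations have precedents. The undifferentiated equation goes back to Burbea \cite{B}. Alexander and Fleishman \cite{AF} treated the free boundary of an elliptic equation with a Heaviside nonlinearity as the unknown graph in an integral equation; see also \cite{BB}. An identity-plus-compact linearization on continuous functions appears in the nondegeneracy condition of Radu and Stevenson \cite{RS}. Our monotonicity formula is an instance of the classical resolvent identity. For convolution kernels, Hmidi, Xue and Xue obtain spectral monotonicity from a different ODE comparison; see \cite[Chapter 7]{H}. The kernels \eqref{Gamma} are those of \cite{LD,CL,CFLQ}. We use no result of these papers in the proofs.

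\medskip

The same argument treats annuli. For $a_1>a_2>0$ put
\[
\Upsilon=\frac{(h^2+a_1^2)(a_1^2-a_2^2)}{2h^2a_1^2},\qquad \Gamma_n^{jk}=\Gamma_n(a_j,a_k).
\]

\begin{theorem}\label{doubly}
Let $a_1>a_2>0$, $h>0$, and let $m\geq1$ be an integer such that
\begin{equation}\label{cond}
\Gamma_m^{11}+\Gamma_m^{22}+2\Gamma_m^{12}<\Upsilon .
\end{equation}
This holds whenever
\begin{equation}\label{large}
m>\frac{8a_1^2}{a_1^2-a_2^2}\cdot\frac{h}{\sqrt{h^2+a_1^2}} .
\end{equation}
Then two curves of doubly connected helical $m$-waves of Kelvin bifurcate from $1_{B_{a_1}\setminus\overline{B_{a_2}}}$, at the angular velocities
\[
\Om_m^\pm=\frac{\Upsilon-\Gamma_m^{11}+\Gamma_m^{22}}2\pm\frac12\sqrt{(\Upsilon-\Gamma_m^{11}-\Gamma_m^{22})^2-4(\Gamma_m^{12})^2}.
\]
For small $|s|$, the waves have angular velocities $\Om^\pm(s)=\Om_m^\pm+o(1)$ and domains $\{R_2^{s,\pm}(\theta)<\rho<R_1^{s,\pm}(\theta)\}$, where
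\[
R_1^{s,\pm}=a_1+s\,\frac{\Om_m^\pm-\Gamma_m^{22}}{a_1}\cos m\theta+o(s),\qquad
R_2^{s,\pm}=a_2-s\,\frac{\Gamma_m^{12}}{a_2}\cos m\theta+o(s).
\]
The curves are continuous, and the expansions hold, in $C^{1,\alpha}(\T)$ for every $\alpha\in(0,1)$.
\end{theorem}

\begin{remark}
This is \cite[Theorem 1.8]{CFLQ}, with an explicit threshold for $m$. For $a_1=1$, $a_2=b$ and $h\to\infty$, condition \eqref{cond} becomes the planar condition $1+b^m<\frac m2(1-b^2)$ of \cite{HHMV}.

The two amplitudes are printed in \cite{CFLQ} as $\Om_m^\pm-\Gamma_m^{22}$ and $+\Gamma_m^{12}$. Their ratio is forced by the linearized equation, and Theorem \ref{doubly} corrects the printed values. The factors $1/a_k$ come from passing from $r_k$ to $\sqrt{a_k^2+2r_k}$. The sign comes from the off-diagonal entries of \eqref{M2} below, which are reversed in \cite[Lemma 4.2]{CFLQ}. The angular velocities are unaffected.
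\end{remark}

\subsection{Notation and organization}
We write $\T=\R/2\pi\mathbb Z$, and $B_a$ for the disc of radius $a$ about the origin. We often use the coordinate $\tau=\rho^2/2$, for which
\[
dx=d\tau\,d\theta,\qquad \partial_\tau=\rho^{-1}\partial_\rho .
\]
Constants implied by $\lesssim$ may depend on the fixed parameters, such as $h$, the radii and $\alpha$.

Section \ref{sec2} inverts $\LH$ and proves the monotonicity of $\Gamma_n$. Theorem \ref{simply} is proved in Section \ref{sec3} and Theorem \ref{doubly} in Section \ref{sec4}. The Crandall--Rabinowitz theorem is stated in Appendix \ref{app}.

\section{Preliminary: the inverse of $\LH$ and trivial solutions}\label{sec2}

Fix a disc $B$ centered at the origin, and let $2B$ be its double. Let $\alpha\in(0,1)$, $p=2/(1-\alpha)$ and $p'=p/(p-1)$. The matrix $K_H$ is smooth and positive definite, so the classical interior estimates apply (see \cite[Chapter 7]{GM} and \cite[Chapter 9]{GT}). If $k\in\{1,2\}$, $u\in H^1(2B)$ and $\LH u\in W^{k-2,p}(2B)$, then
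\begin{equation}\label{interior}
\|u\|_{C^{k-1,\alpha}(\overline B)}\lesssim\|u\|_{W^{k,p}(B)}\lesssim\|\LH u\|_{W^{k-2,p}(2B)}+\|u\|_{H^1(2B)} ,
\end{equation}
the first inequality being Morrey's embedding. Set
\[
\E(u,v)=\int_{\R^2}K_H\nabla u\cdot\nabla v\,dx,\qquad
\mathcal H=\Big\{u\in H^1_{\rm loc}(\R^2):\E(u,u)<\infty,\ \int_Bu=0\Big\}.
\]
By Poincar\'e's inequality, $\E(u,u)^{1/2}$ controls the $H^1$ norm of $u\in\mathcal H$ on every disc. Thus $(\mathcal H,\E)$ is a Hilbert space.

Let $\W_p$ be the space of bounded linear functionals on $W^{1,p'}(B)$ that vanish on constants. By restricting test functions to $B$, we regard them as distributions on $\R^2$. Since $p'<2$, each $\mu\in\W_p$ is bounded on $\mathcal H$. The Riesz theorem gives a unique $\G\mu\in\mathcal H$ with
\[
\E(\G\mu,v)=\langle\mu,v\rangle\qquad\text{for all }v\in\mathcal H .
\]

\begin{lemma}\label{inverse}
The operator $\G$ commutes with rotations and reflections, and $\LH\G\mu=\mu$ in $\R^2$. Moreover,
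\[
\|\G\mu\|_{C^\alpha(\overline B)}\lesssim\|\mu\|_{\W_p},\qquad
\|\G\mu\|_{C^{1,\alpha}(\overline B)}\lesssim\|\mu\|_{L^p(B)},
\]
the second estimate being for $\mu\in L^p(B)$ with mean zero.
\end{lemma}

\begin{proof}
The form $\E$ and the space $\mathcal H$ are invariant under $O(2)$. Every test function differs from an element of $\mathcal H$ by a constant, which gives the equation. Finally $\|\G\mu\|_{H^1(2B)}\lesssim\|\mu\|_{\W_p}$, and \eqref{interior} gives the estimates.
\end{proof}

We next identify $\G$ on each Fourier mode. We need only the following standard facts \cite[Chapter 10]{NIST}, for $n\geq1$, $z>0$ and $Z\in\{I_n,K_n\}$:
\begin{equation}\label{bessel}
(zZ')'=\Big(z+\frac{n^2}z\Big)Z,\qquad z\,(I_n'K_n-I_nK_n')=1,\qquad I_n,\ I_n',\ -K_n'>0 .
\end{equation}
Also $I_n$ and $zI_n'$ are $O(z^n)$ at $0$, while $K_n$ and $K_n'$ decay exponentially at infinity. In particular $\Gamma_n>0$.

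\begin{lemma}\label{modes}
Let $n\ge1$, $b>0$ and $g=\Gamma_n(\cdot,b)$. If $w\in H^1_{\rm loc}(0,\infty)$ and $\int_0^\infty Pw'^2\,d\rho<\infty$, then
\begin{equation}\label{green1}
\int_0^\infty\Big(Pg'w'+\frac{n^2}\rho\,gw\Big)d\rho=w(b).
\end{equation}
Moreover, $g(\rho)\cos n\theta$ belongs to $\mathcal H$, and
\begin{equation}\label{green2}
\E\big(g(\rho)\cos n\theta,\,v\big)=\int_\T v(be^{i\theta})\cos n\theta\,d\theta\qquad\text{for all }v\in\mathcal H .
\end{equation}
\end{lemma}

\begin{proof}
For $Z\in\{I_n,K_n\}$ put $y_Z(\rho)=\frac\rho hZ'(\frac{n\rho}h)$. Bessel's equation gives
\[
Py_Z'=nZ\Big(\frac{n\rho}h\Big),\qquad\text{hence}\qquad (Py_Z')'=\frac{n^2}\rho\,y_Z .
\]
Now $g(\rho)=-y_{I_n}(\min\{\rho,b\})\,y_{K_n}(\max\{\rho,b\})$. So $g$ solves the same equation for $\rho\ne b$, and the Wronskian in \eqref{bessel} gives $Pg'(b-)-Pg'(b+)=1$. Integration by parts on $(0,b)$ and $(b,\infty)$ yields \eqref{green1}. The boundary terms $Pg'w$ vanish at $0$ and $\infty$. Indeed, $Pg'$ is $O(\rho^n)$ at $0$ and exponentially small at $\infty$, while Cauchy--Schwarz shows that $w$ is $O(|\ln\rho|^{1/2})$ at $0$ and $O(\rho)$ at $\infty$.

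The function $g(\rho)\cos n\theta$ is Lipschitz, has mean zero on $B$, and has exponentially decaying gradient, so it lies in $\mathcal H$. In polar coordinates, \eqref{green2} is \eqref{green1} with $w(\rho)=\int_\T v(\rho e^{i\theta})\cos n\theta\,d\theta$.
\end{proof}

\begin{proposition}\label{mono}
For $b\ge c>0$ and $k>n\ge1$,
\[
0<\Gamma_k(b,c)<\Gamma_n(b,c)\le\frac1n\sqrt{1+b^2/h^2}.
\]
\end{proposition}

\begin{proof}
Test \eqref{green1} for $\Gamma_n(\cdot,b)$ with $\Gamma_k(\cdot,c)$, test \eqref{green1} for $\Gamma_k(\cdot,c)$ with $\Gamma_n(\cdot,b)$, and subtract. The derivative terms cancel, leaving
\[
\Gamma_n(b,c)-\Gamma_k(b,c)=(k^2-n^2)\int_0^\infty\Gamma_n(\rho,b)\,\Gamma_k(\rho,c)\,\frac{d\rho}\rho>0 .
\]
For the upper bound, which is used only for \eqref{large}, let $g=\Gamma_n(\cdot,b)$ and $\lambda=\sqrt{1+b^2/h^2}$. On $(0,b)$ we have $P/\rho\ge\lambda^{-2}$. Taking $w=g$ in \eqref{green1} gives
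\[
g(b)\ge\int_0^b\Big(Pg'^2+\frac{n^2}\rho g^2\Big)d\rho\ge\frac n\lambda\int_0^b2gg'\,d\rho=\frac n\lambda\,g(b)^2 .
\]
Since $y_{I_n}$ is increasing, $g(c)\le g(b)\le\lambda/n$.
\end{proof}

Finally, let $\omega_0$ be bounded, radial and supported in $B$. By \eqref{polar}, the radial function $\varphi_0\in C^{1,1}_{\rm loc}(\R^2)$ defined by $\varphi_0(0)=0$ and
\begin{equation}\label{radial}
\partial_\tau\varphi_0=-\frac{h^2+\rho^2}{h^2\rho^2}\int_0^\rho\omega_0(t)\,t\,dt
\end{equation}
satisfies $\LH\varphi_0=\omega_0$. These pairs are the trivial solutions of \eqref{euler}. If $\omega$ is bounded, supported in $B$, and has the same integral as $\omega_0$, we take $\varphi=\varphi_0+\G(\omega-\omega_0)$ as its stream function.

\begin{remark}\label{same}
Up to a constant, this is the stream function of \cite[Section 2]{CFLQ}. Its radial mode is determined by the equation and by regularity at the origin. By \eqref{green2} and its sine analogue with $v=\G(\omega-\omega_0)$, its $n$th mode is obtained from that of $\omega$ through the kernel $\Gamma_n$, which is the definition used there.
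\end{remark}

\section{Simply connected time-periodic solutions}\label{sec3}

Subsections \ref{ss1}--\ref{ss3} are written for $N\in\{1,2\}$ boundary curves, so that they also serve in Section \ref{sec4}. For Theorem \ref{simply} one may take $N=1$ and drop the indices.

\subsection{Contour dynamics for helical Kelvin waves}\label{ss1}
Fix radii $a_1>\dots>a_N>0$, signs $\epsilon_j=(-1)^{j-1}$, and $B=B_{2a_1}$. Let
\[
\X=\Big\{r\in C(\T;\R^N):\int_\T r\,d\theta=0\Big\},\qquad \mathbb B_\varepsilon=\{r\in\X:\|r\|_\infty<\varepsilon\},
\]
and let $\X_m$ be the subspace of even, $2\pi/m$-periodic functions in $\X$. For $r\in\mathbb B_\varepsilon$ define
\[
\sigma_j[r](\theta)=\sqrt{a_j^2+2r_j(\theta)}\,e^{i\theta},\qquad D_j[r]=\{\tau<\tfrac12a_j^2+r_j(\theta)\},\qquad
\omega_r=\sum_j\epsilon_j1_{D_j[r]} .
\]
We fix $\varepsilon$ so small that the curves $\sigma_j[r]$ are disjoint and lie in $B\setminus B_{a_N/2}$. Since $r$ has mean zero, $\omega_r$ and $\omega_0$ have the same integral. The stream function of $\omega_r$ is therefore
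\[
\varphi_r=\varphi_0+\G(\omega_r-\omega_0).
\]
Let $\Pi f$ denote a function $f$ on $\T$ minus its mean, and define $\F=(\F_k)_{k\le N}$ by
\[
\F_k(\Om,r)=\Om r_k+\Pi\big(\varphi_r\circ\sigma_k[r]\big).
\]
Thus $\F(\Om,r)=0$ means that $\varphi_r+\Om\tau$ is constant on each curve $\sigma_k[r]$. Clearly $\F(\Om,0)=0$. By Lemma \ref{inverse}, $\F$ maps $\R\times(\mathbb B_\varepsilon\cap\X_m)$ into $\X_m$. We write
\[
V_k=-\partial_\tau\varphi_0\big|_{\rho=a_k}
\]
for the angular velocity of the unperturbed flow on the $k$th circle.

\subsection{Regularity analysis}\label{ss2}
For $f\in\X$, let $\mu_rf$ be the measure on the curves given by
\[
\langle\mu_rf,\eta\rangle=\sum_j\epsilon_j\int_\T f_j(\theta)\,\eta(\sigma_j[r](\theta))\,d\theta .
\]

\begin{lemma}\label{key}
Let $\alpha\in(0,1)$.
\begin{itemize}
\item[(1)] The map $r\mapsto\varphi_r$ is bounded and continuous from $\mathbb B_\varepsilon$ to $C^{1,\alpha}(\overline B)$.
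\item[(2)] It is of class $C^1$ from $\mathbb B_\varepsilon$ to $C^\alpha(\overline B)$, with derivative $f\mapsto\G\mu_rf$. Moreover, $\|\G\mu_rf\|_{C^\alpha(\overline B)}\lesssim\|f\|_\infty$ uniformly in $r$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $r,q\in\mathbb B_\varepsilon$. The region $S_j$ between $\sigma_j[r]$ and $\sigma_j[q]$ has area $\int_\T|r_j-q_j|\,d\theta$. Hence $\|\omega_r-\omega_q\|_{L^p}\lesssim\|r-q\|_\infty^{1/p}$, and (1) follows from Lemma \ref{inverse}.

Let $\eta\in C^1(\overline B)$. Integrating $\partial_\tau\eta$ along rays and using H\"older's inequality, we get
\[
|\langle\mu_rf-\mu_qf,\eta\rangle|\le\|f\|_\infty\sum_j\int_{S_j}|\partial_\tau\eta|\,dx\lesssim\|f\|_\infty\|r-q\|_\infty^{1/p}\|\nabla\eta\|_{L^{p'}(B)} .
\]
Also $\|\mu_0f\|_{\W_p}\lesssim\|f\|_\infty$, by the trace theorem on circles and because $f$ has mean zero. Thus $r\mapsto\mu_r$ is bounded and H\"older continuous with values in $\mathcal L(\X,\W_p)$. Since $dx=d\tau\,d\theta$, for $r,r+f\in\mathbb B_\varepsilon$ we have
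\[
\langle\omega_{r+f}-\omega_r,\eta\rangle=\int_0^1\langle\mu_{r+tf}f,\eta\rangle\,dt,\qquad\text{so}\qquad
\|\omega_{r+f}-\omega_r-\mu_rf\|_{\W_p}\lesssim\|f\|_\infty^{1+1/p}.
\]
Hence $r\mapsto\omega_r-\omega_0$ is $C^1$ into $\W_p$, with derivative $\mu_r$. Applying $\G$ gives (2).
\end{proof}

\begin{proposition}\label{C1}
The map $\F:\R\times\mathbb B_\varepsilon\to\X$ is $C^1$, with
\begin{equation}\label{dF}
d_r\F_k(\Om,r)f=\Om f_k+\Pi\Big[\big(\partial_\tau\varphi_r\circ\sigma_k[r]\big)f_k+(\G\mu_rf)\circ\sigma_k[r]\Big].
\end{equation}
In particular $\partial_\Om d_r\F$ is the identity.
\end{proposition}

\begin{proof}
Consider the map $(r,q)\mapsto\varphi_r\circ\sigma_k[q]\in C(\T)$, with $r$ and $q$ independent. By Lemma \ref{key}(1), its partial derivative in $q$ is $f\mapsto(\partial_\tau\varphi_r\circ\sigma_k[q])f_k$, which is continuous in $(r,q)$. By Lemma \ref{key}(2), its partial derivative in $r$ is $f\mapsto(\G\mu_rf)\circ\sigma_k[q]$. This too is continuous in $(r,q)$ in operator norm, by the same lemma and the inequality
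\[
\|u\circ\sigma_k[q]-u\circ\sigma_k[\tilde q]\|_\infty\lesssim\|u\|_{C^\alpha(\overline B)}\|q-\tilde q\|_\infty^\alpha .
\]
So the map is $C^1$. Now set $q=r$.
\end{proof}

We now show that continuous solutions are regular and give rotating patches.

\begin{proposition}\label{reg}
Suppose that $\Om_*\ne V_k$ for all $k$. There is a neighborhood of $(\Om_*,0)$ in $\R\times\X$ in which every zero $(\Om,r)$ of $\F$ has the following properties.
\begin{itemize}
\item[(1)] For every $\alpha\in(0,1)$, $r\in C^{1,\alpha}$ and $\|r\|_{C^{1,\alpha}}\lesssim\|r\|_\infty$.
\item[(2)] The function $\omega_r(e^{-i\Om t}x)$ solves \eqref{euler} in the sense of distributions.
\end{itemize}
\end{proposition}

\begin{proof}
Put $\Psi=\varphi_r+\Om\tau$. By Lemma \ref{key}(1), we can choose a bounded neighborhood in which $|\partial_\tau\Psi|$ has a uniform positive lower bound on the curves $\sigma_k[r]$. These are continuous graphs on which $\Psi$ is constant. By the implicit function theorem, $r$ is $C^1$ and
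\begin{equation}\label{slope}
r_k'=-\frac{\partial_\theta\varphi_r}{\Om+\partial_\tau\varphi_r}\circ\sigma_k[r].
\end{equation}
By Lemma \ref{key}(1) again, the curves are uniformly Lipschitz, and then $r\in C^{1,\alpha}$.

Rotation invariance gives $\varphi_r(e^{i\delta}x)=\varphi_{r(\cdot+\delta)}(x)$. Differentiating at $\delta=0$ by Lemma \ref{key}(2), we find $\partial_\theta\varphi_r=\G\mu_rr'$. Hence \eqref{slope} yields
\[
\|r'\|_{C^\alpha}\lesssim\|\partial_\theta\varphi_r\|_{C^\alpha(\overline B)}\lesssim\|r'\|_\infty .
\]
The standard interpolation inequality
\begin{equation}\label{interp}
\|f\|_{C^{1,\beta}}\lesssim\|f\|_\infty^{1-\gamma}\|f\|_{C^{1,\alpha}}^\gamma,\qquad 0\le\beta<\alpha,\quad\gamma=\frac{1+\beta}{1+\alpha},
\end{equation}
with $C^{1,0}$ read as $C^1$, now gives $\|r\|_{C^{1,\alpha}}\lesssim\|r\|_{C^1}\lesssim\|r\|_\infty^{1-\gamma}\|r\|_{C^{1,\alpha}}^\gamma$. This proves (1).

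Since $\nabla^\perp\tau\cdot\nabla=-\partial_\theta$, the pair $(\omega_r,\varphi_r)(e^{-i\Om t}x)$ solves \eqref{euler} if $\divv(\omega_r\nabla^\perp\Psi)=0$. The field $\nabla^\perp\Psi$ is continuous, divergence free, and tangent to the $C^1$ curves $\partial D_k[r]$. So this equation follows from the divergence theorem, which proves (2).
\end{proof}

\subsection{Kernel of $d_r\F(\Om,0)$ and spectral analysis}\label{ss3}
Define the $N\times N$ matrices $M_n(\Om)$ by
\begin{equation}\label{M}
M_n(\Om)_{kj}=(\Om-V_k)\,\delta_{kj}+\epsilon_j\Gamma_n(a_k,a_j).
\end{equation}
For $\xi\in\R^N$, identity \eqref{green2} says that $\G\mu_0(\xi\cos n\theta)=\sum_j\epsilon_j\xi_j\Gamma_n(\rho,a_j)\cos n\theta$. Therefore, by \eqref{dF},
\begin{equation}\label{mult}
d_r\F(\Om,0)(\xi\cos n\theta)=M_n(\Om)\xi\cos n\theta .
\end{equation}

\begin{proposition}\label{crit}
Let $m\ge1$ and $\Om_*\in\R$ satisfy the following conditions.
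\begin{itemize}
\item[(a)] $\Om_*\ne V_k$ for all $k$.
\item[(b)] $\Om_*$ is a simple root of $\det M_m$.
\item[(c)] $\det M_n(\Om_*)\ne0$ for all $n>m$.
\end{itemize}
Let $0\ne\xi\in\ker M_m(\Om_*)$. Then there is a curve of helical $m$-waves of Kelvin, defined for small $|s|$, with angular velocities $\Om(s)=\Om_*+o(1)$ and boundaries
\[
\rho=R_k^s(\theta)=a_k+s\,\frac{\xi_k}{a_k}\cos m\theta+o(s),\qquad 1\le k\le N.
\]
The curve is continuous, and the expansions hold, in $C^{1,\alpha}(\T)$ for every $\alpha\in(0,1)$.
\end{proposition}

\begin{proof}
Let $L=d_r\F(\Om_*,0):\X_m\to\X_m$. By \eqref{dF} and Lemma \ref{key}(2), $L$ is the sum of the constant matrix $\operatorname{diag}(\Om_*-V_k)$ and a bounded operator into $C^{1/2}$. The first is invertible by (a), and the second is compact by the Arzel\`a--Ascoli theorem. So $L$ is Fredholm of index zero.

Cosine polynomials are dense in $\X_m$. Hence, by \eqref{mult}, $L$ multiplies the $n$th cosine coefficient of any $f\in\X_m$ by $M_n(\Om_*)$. Since $M_m(\Om)=\Om\,\mathrm{Id}+M_m(0)$, condition (b) says that $0$ is an algebraically simple eigenvalue of $M_m(\Om_*)$. Thus $\xi$ spans the kernel of this matrix and is not in its range. Together with (c), this shows that $\xi\cos m\theta$ spans $\ker L$ and is not in the range of $L$. As $\partial_\Om d_r\F$ is the identity, all hypotheses of Theorem \ref{CR} hold.

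We obtain zeros $(\Om(s),r(s))$ of $\F$ with $\Om(0)=\Om_*$ and $r(s)=s\,z(s)$, where $\Om(s)$ and $z(s)\in\X_m$ are continuous and $z(0)=\xi\cos m\theta$. By Proposition \ref{reg}, for small $|s|$ these zeros give helical $m$-waves, and $z(s)$ is bounded in every $C^{1,\alpha}$. By \eqref{interp}, $z$ is then continuous in every $C^{1,\alpha}$. It remains to expand $R_k^s=\sqrt{a_k^2+2sz_k(s)}$.
\end{proof}

\subsection{Proof of Theorem \ref{simply}}
Take $N=1$ and $a_1=a$. By \eqref{radial}, $V_1=(h^2+a^2)/(2h^2)$. Hence
\[
M_n(\Om)=\Om-\Om_n,\qquad \Om_n=V_1-\Gamma_n(a,a).
\]
By Proposition \ref{mono}, $\Om_m<\Om_n<V_1$ for all $n>m$. So Proposition \ref{crit} applies with $\Om_*=\Om_m$ and $\xi=a$. The resulting domains are star-shaped, hence simply connected. \qed

\section{Doubly connected time-periodic solutions}\label{sec4}

\begin{proof}[Proof of Theorem \ref{doubly}]
By Proposition \ref{mono}, the left side of \eqref{cond} is at most $\frac4m\sqrt{1+a_1^2/h^2}$. Hence \eqref{large} implies \eqref{cond}.

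Take $N=2$. By \eqref{radial}, $V_1=\Upsilon$ and $V_2=0$, so \eqref{M} reads
\begin{equation}\label{M2}
M_n(\Om)=\begin{pmatrix}\Om-\Upsilon+\Gamma_n^{11}&-\Gamma_n^{12}\\[2pt] \Gamma_n^{12}&\Om-\Gamma_n^{22}\end{pmatrix}.
\end{equation}
Its determinant is
\begin{equation}\label{det}
\det M_n(\Om)=(\Gamma_n^{12})^2-(\Upsilon-\Gamma_n^{11}-\Om)(\Om-\Gamma_n^{22}).
\end{equation}
By \eqref{cond}, the interval $J=(\Gamma_m^{22},\Upsilon-\Gamma_m^{11})\subset(0,\Upsilon)$ has length greater than $2\Gamma_m^{12}$. So the quadratic $\det M_m$ is positive at the endpoints of $J$ and negative at its midpoint. Its roots, which are $\Om_m^\pm$, are therefore simple and lie in $J$. This gives conditions (a) and (b) of Proposition \ref{crit}.

For $n=m$ and $\Om=\Om_m^\pm$, both factors of the product in \eqref{det} are positive. If $m$ is replaced by any $n>m$, with $\Om$ fixed, Proposition \ref{mono} shows that both factors increase while $(\Gamma_n^{12})^2$ decreases. Thus $\det M_n(\Om_m^\pm)<0$, which is (c).

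The second row of \eqref{M2} shows that $\xi=(\Om_m^\pm-\Gamma_m^{22},\,-\Gamma_m^{12})$ spans the kernel of $M_m(\Om_m^\pm)$. Proposition \ref{crit} completes the proof.
\end{proof}

\appendix
\section{The Crandall--Rabinowitz theorem}\label{app}

We use the following part of \cite[Theorem 1.7]{CR}.

\begin{theorem}\label{CR}
Let $X,Y$ be Banach spaces, $U\subset X$ a neighborhood of $0$, and $\F:\R\times U\to Y$ a map with $\F(\Om,0)=0$ for all $\Om$. Assume that $\partial_\Om\F$, $d_r\F$ and $\partial_\Om d_r\F$ exist and are continuous. Suppose that $L=d_r\F(\Om_*,0)$ has a one-dimensional kernel spanned by $r_*$, that its range has codimension one, and that
\[
\partial_\Om d_r\F(\Om_*,0)\,r_*\notin\operatorname{Range}L .
\]
Then there are $s_0>0$ and continuous maps $\Om:(-s_0,s_0)\to\R$ and $z:(-s_0,s_0)\to X$ such that $\Om(0)=\Om_*$, $z(0)=r_*$ and $\F(\Om(s),s\,z(s))=0$.
\end{theorem}

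\end{document}
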